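# A short proof of the Budur–Mustață–Saito theorem on Bernstein–Sato roots of monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budur, Mustață and Saito described the roots of the Bernstein–Sato polynomial of a monomial ideal in terms of the faces of its Newton polyhedron. We give a short proof of their theorem, starting from the defining functional equation. We work in the monoid of the Rees algebra, where the variables and the generators of the ideal play the same role. The proof needs no induction on dimension and treats bounded and unbounded faces alike.

## 1. Introduction

### The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$, and put $e=(1,\dots,1)$. We write $|c|$ for the sum of the coordinates of a vector $c$, and $c=c_+-c_-$ for the decomposition of an integer vector into positive and negative parts. For a vector $m$ of nonnegative integers, put
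$$[z]_m=\prod_k z_k(z_k-1)\cdots(z_k-m_k+1).$$

Let $\mathfrak a=(x^{v_1},\dots,x^{v_r})\subseteq\mathbb C[x_1,\dots,x_n]$ be a nonzero monomial ideal. Let $A$ be the matrix with columns $v_1,\dots,v_r$, let $D$ be the Weyl algebra in $x_1,\dots,x_n$, and let $s=(s_1,\dots,s_r)$ be indeterminates. The *Bernstein–Sato polynomial* $b_{\mathfrak a}$ is the monic generator of the ideal of one-variable polynomials $b$ such that
$$b(|s|)\,x^{As}\ \in \sum_{c\in\mathbb Z^r,\ |c|=1} D[s]\cdot[s]_{c_-}\,x^{A(s+c)} \tag{1}$$
inside $\mathbb C[x^{\pm1},s]\,x^{As}$. This is the definition for arbitrary ideals [2, §2.10], written for the generators $x^{v_j}$.

Let $\Gamma=\{u\in\mathbb N^n: x^u\in\mathfrak a\}$. Its convex hull $P$ is the Newton polyhedron. Faces of $P$ are understood to be nonempty, and each face $Q$ is the convex hull of $\Gamma\cap Q$. Let $V_Q$ be the real linear span of $Q$. Let $T_Q$ be the monoid generated by the differences $u-v$ with $u\in\Gamma$ and $v\in\Gamma\cap Q$. For any $v_0\in\Gamma\cap Q$, put
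$$M_Q=e+T_Q,\qquad M'_Q=v_0+M_Q .$$
The choice of $v_0$ does not matter. Note that $\mathbb N^n\subseteq T_Q$, since $e_i=(v_0+e_i)-v_0$.

Call $Q$ *admissible* if it is a proper face contained in no coordinate hyperplane. Such a face is the set where some nonzero rational linear form attains its minimum on $P$. The form has nonnegative coefficients, because $P+\mathbb R^n_{\ge0}=P$. The minimum is positive, because $Q$ lies in no coordinate hyperplane. Rescaling gives a form $L_Q$ with $L_Q=1$ on $Q$ and $L_Q\ge1$ on $P$. Its restriction to $V_Q$ depends only on $Q$. Put
$$R_Q=\{-L_Q(u): u\in(M_Q\smallsetminus M_Q')\cap V_Q\}.$$

**Theorem** (Budur–Mustață–Saito [1, Theorem 1.1]). *The set of roots of $b_{\mathfrak a}$ is the union of the sets $R_Q$ over the admissible faces $Q$ of $P$.*

### Previous proofs

The authors of [1] first obtained the theorem as a consequence of their results on reduction modulo $p$ [3]. In [1] they gave a direct proof, in eight steps, by induction on $n$. That is the simplest earlier proof I know. For later work on monomial ideals see [6, 7] and the survey [8].

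### What is new

The contribution of this note is the proof in Section 2. It consists of two short lemmas and one argument for each inclusion. The idea is to add one slack coordinate for each variable $x_i$. The two kinds of factors arising from (1) then become a single falling factorial, and its vanishing becomes a membership question in one monoid. This removes most of the structure of the earlier proof.

| In [1] | Here |
|---|---|
| Induction on $n$, projection along unbounded faces, and reduction to bounded faces (Remark 3.2, Steps 1 and 3, start of Step 8) | Not needed |
| Two kinds of vanishing conditions, and the auxiliary sets $W(J,k)$ (Steps 2 and 4) | The single condition (2) |
| Two convexity arguments (Steps 5 and 6) | One barycentre argument (Lemma 2) |

Beyond the definition of $b_{\mathfrak a}$, we use only the Nullstellensatz and elementary convexity. Section 3 is not needed for the Theorem. It deduces the second theorem of [1] and a description of the roots that does not mention faces.

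Several ingredients are borrowed, although all are proved here. The grading argument that opens Lemma 1 is from [2, §4]. The resulting zero set is also the starting point of [1] and [3, §3], and passing to the smallest face containing certain generators is an idea of [1]. Falling factorials and localized monoids are standard tools for $A$-hypergeometric systems; see [5] and especially Mutsumi Saito's description of $b$-ideals [4, §4]. Lemma 2 is a form of the standard fact that localizations of an affine monoid correspond to faces.

## 2. The proof

### Roots and optimal vectors

Write $\hat u=(u,1)$ for $u\in\mathbb R^n$, and put $\tau=(0,\dots,0,1)\in\mathbb Z^{n+1}$. Let $N=r+n$, and let $S\subseteq\mathbb Z^{n+1}$ be the monoid generated by
$$a_j=\hat v_j\quad(1\le j\le r),\qquad a_{r+i}=(e_i,0)\quad(1\le i\le n).$$
Thus $S=\{(u,h)\in\mathbb N^{n+1}:x^u\in\mathfrak a^h\}$, and $\hat u\in S$ for every $u\in\Gamma$. Define
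$$B:\mathbb C^N\to\mathbb C^{n+1},\qquad Bz=\sum_k z_ka_k .$$

A *move* is a vector $w\in\mathbb Z^N$ with $Bw=\tau$. It is *legal at* $z\in\mathbb C^N$ if
$$z_k+w_k\ge0\quad\text{for every $k$ with } z_k\in\mathbb N .$$
Equivalently, $[z]_{w_-}\neq0$. We call $z$ *optimal* if no move is legal at $z$.

To explain the name, a vector $z\in\mathbb N^N$ with $Bz=(u,h)$ is a factorization of $x^u$ into $h$ generators of $\mathfrak a$ and some variables. It is optimal when no factorization uses $h+1$ generators. The roots of $b_{\mathfrak a}$ come from optimal factorizations of $1/(x_1\cdots x_n)$ with complex exponents.

**Lemma 1.** *A complex number $\lambda$ is a root of $b_{\mathfrak a}$ if and only if $Bz=(-e,\lambda)$ for some optimal $z\in\mathbb C^N$.*

*Proof.* Grade by $\mathbb Z^n$, with $\deg x_i=e_i=-\deg\partial_i$ and $\deg s_j=\deg x^{As}=0$. The left side of (1) has degree $0$. So in the summand indexed by $c$, only the operators $x^\alpha\partial^\beta$ with $\beta-\alpha=Ac$ matter. The exponents $\beta$ that occur are exactly those with $\beta\ge(Ac)_+$, and
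$$x^\alpha\partial^\beta\, x^{A(s+c)}=[A(s+c)]_\beta\,x^{As}.$$
Each of these coefficients is divisible by the one with $\beta=(Ac)_+$. Hence (1) says that $b(|s|)$ lies in the ideal $I\subseteq\mathbb C[s]$ generated by
$$g_c=[s]_{c_-}\,[A(s+c)]_{(Ac)_+}\qquad(c\in\mathbb Z^r,\ |c|=1).$$

Every value of $|s|$ on the zero set of $I$ is therefore a root of $b_{\mathfrak a}$. If these values are $\lambda_1,\dots,\lambda_l$, then a power of $\prod_i(|s|-\lambda_i)$ lies in $I$ by the Nullstellensatz. So there are no other roots.

The solutions of $Bz=(-e,\lambda)$ are the vectors $z=(s,-e-As)$ with $s\in\mathbb C^r$ and $|s|=\lambda$. The moves are the vectors $w=(c,-Ac)$ with $c\in\mathbb Z^r$ and $|c|=1$. Since $w_-=(c_-,(Ac)_+)$, the one-variable identity $[t+m]_m=(-1)^m[-1-t]_m$ gives
$$g_c(s)=\pm[z]_{w_-}.$$
Thus $s$ is a zero of $I$ exactly when $z$ is optimal. ∎

For $F\subseteq\{1,\dots,N\}$, put
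$$S_F=S+\sum_{k\in F}\mathbb Za_k=\{Bm: m\in\mathbb Z^N,\ m_k\ge0\text{ for }k\notin F\}.$$
Given $z\in\mathbb C^N$, let $F=\{k:z_k\notin\mathbb N\}$ and $p=\sum_{k\notin F}z_ka_k\in S$. Then
$$z\text{ is optimal}\iff p+\tau\notin S_F. \tag{2}$$
Indeed, let $z^\circ$ be $z$ with its coordinates in $F$ replaced by $0$. An integer vector $w$ is a legal move exactly when $m=z^\circ+w$ satisfies $Bm=p+\tau$ and $m_k\ge0$ for all $k\notin F$.

### Faces

For $E\subseteq\Gamma$, let $\mathbb Z\hat E$ be the group generated by the $\hat v$ with $v\in E$. For a face $Q$, possibly $P$ itself, put
$$S_Q=S+\mathbb Z\,\widehat{\Gamma\cap Q}.$$
For any $v_0\in\Gamma\cap Q$ we have $S_Q=(T_Q\times\{0\})+\mathbb Z\hat v_0$. Indeed, both sides are monoids containing $\mathbb N^n\times\{0\}$ and $\pm\hat v_0$. Each contains the remaining generators of the other, because for $u\in\Gamma$ and $v\in\Gamma\cap Q$,
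$$\hat u=(u-v_0,0)+\hat v_0,\qquad-\hat v=(v_0-v,0)-\hat v_0,\qquad(u-v,0)=\hat u-\hat v .$$
So for $u\in\mathbb Z^n$ and $h\in\mathbb Z$,
$$(u-e,h)\in S_Q\iff u\in hv_0+M_Q. \tag{3}$$
The cases $h=0$ and $h=1$ describe $M_Q$ and $M'_Q$.

**Lemma 2.** *Let $E\subseteq\Gamma$ be finite and nonempty, and let $Q$ be the smallest face of $P$ containing $E$. Then $S+\mathbb Z\hat E=S_Q$.*

*Proof.* We must show that $-\hat v\in S+\mathbb Z\hat E$ for each $v\in\Gamma\cap Q$. Any face containing the barycentre $q$ of $E$ contains $E$, so $q$ lies in the relative interior of $Q$. For small rational $\varepsilon>0$, the point $q+\varepsilon(q-v)$ is therefore a rational point of $P$. Hence it is a rational convex combination of points of $\Gamma$.

Clearing denominators gives a positive integer $l$ such that $l(1+\varepsilon)\hat q-l\varepsilon\hat v\in S$, with $l(1+\varepsilon)\hat q\in\mathbb Z\hat E$ and $l\varepsilon\in\mathbb Z_{>0}$. Thus $-l\varepsilon\hat v\in S+\mathbb Z\hat E$. Now add $(l\varepsilon-1)\hat v\in S$. ∎

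### Every root lies in some $R_Q$

Let $\lambda$ be a root. By Lemma 1 there is an optimal $z=(s,-e-As)$ with $Bz=(-e,\lambda)$. Take $F$ and $p$ as in (2).

The set $F$ contains some $j\le r$. Otherwise $s\in\mathbb N^r$, the last $n$ coordinates of $z$ are negative, and the move $(c,-Ac)$ with $c=(1,0,\dots,0)$ is legal. Put $v_0=v_j$ and
$$E=\{v_k:k\in F,\ k\le r\}\ \cup\ \{v_0+e_i: 1\le i\le n,\ r+i\in F\}\ \subseteq\ \Gamma .$$
Then $\mathbb Z\hat E=\sum_{k\in F}\mathbb Za_k$. By Lemma 2, $S_F=S_Q$, where $Q$ is the smallest face containing $E$. So $p\in S_Q$, and $p+\tau\notin S_Q$ by (2).

Write $p=(u-e,0)+h\hat v_0$ with $u\in\mathbb Z^n$ and $h\in\mathbb Z$. Since $\pm\hat v_0\in S_Q$, it follows from (3) that $u\in M_Q\smallsetminus M'_Q$. Moreover,
$$(u,-\lambda)=p-Bz-h\hat v_0=-\sum_{k\in F}z_ka_k-h\hat v_0=\sum_{v\in E}\alpha_v\hat v \tag{4}$$
for some $\alpha_v\in\mathbb C$. Taking real parts shows that $u\in V_Q$.

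The face $Q$ is proper, because $M_P=M'_P=\mathbb Z^n$. It lies in no hyperplane $\{x_i=0\}$, because then $u\in V_Q$ would give $u_i=0$ while $u\in M_Q$ would give $u_i\ge1$. So $Q$ is admissible. Extending $L_Q$ complex-linearly, we get from (4) that $L_Q(u)=\sum_v\alpha_v=-\lambda$. Hence $\lambda\in R_Q$.

### Every element of $R_Q$ is a root

Let $Q$ be admissible, let $u\in(M_Q\smallsetminus M'_Q)\cap V_Q$, and put $\lambda=-L_Q(u)$. Let $U=\{k:-a_k\in S_Q\}$.

For $v\in\Gamma\cap Q$, the vector $\hat v$ is a sum of generators $a_k$ and is invertible in $S_Q$. A summand of an invertible element is invertible, so all these $k$ belong to $U$. This has two consequences.

- We have $S_Q=S_U$. By (3), $(u-e,0)=Bm$ for some $m\in\mathbb Z^N$ with $m_k\ge0$ for $k\notin U$.
- The vector $(u,-\lambda)=(u,L_Q(u))$ is a real linear combination of the $\hat v$ with $v\in\Gamma\cap Q$. So it equals $By$ for some $y\in\mathbb R^N$ with $y_k=0$ for $k\notin U$.

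Put $z=m-y$. Then $Bz=(-e,\lambda)$, and $z_k=m_k\in\mathbb N$ for $k\notin U$. If a move $w$ were legal at $z$, we would have $m_k+w_k\ge0$ for all $k\notin U$, and hence
$$(u-e,1)=B(m+w)\in S_U=S_Q .$$
By (3), this contradicts $u\notin M'_Q$. So $z$ is optimal, and $\lambda$ is a root by Lemma 1. The Theorem is proved. ∎

## 3. Two complements

### The roots modulo $\mathbb Z$

For an admissible facet $Q$, let $m_Q$ be the least positive integer such that $m_QL_Q$ has integer coefficients. The second assertion below is [1, Theorem 1.2].

**Corollary 3.** *For every admissible face $Q$ we have $R_Q\subseteq[-\dim Q-1,\,0)$, so all roots of $b_{\mathfrak a}$ lie in $[-n,0)$. The set of classes of the roots in $\mathbb Q/\mathbb Z$ is the union, over the admissible facets $Q$, of the subgroups generated by $1/m_Q$.*

*Proof.* Let $Q$ be admissible of dimension $d$, and let $u\in V_Q\cap\mathbb Z^n$. Consider the integers $h$ with $u\in hv_0+M_Q$. Since $L_Q\ge0$ on $T_Q$ and $L_Q(e)>0$, they all satisfy $h<L_Q(u)$.

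To find one such integer, choose affinely independent points $q_0,\dots,q_d\in\Gamma\cap Q$. Write $u=\sum\alpha_jq_j$ and put $c_j=\lceil\alpha_j\rceil-1$. The integer vector $u-\sum c_jq_j$ is a combination of the $q_j$ with positive coefficients. As $Q$ lies in no coordinate hyperplane, this vector belongs to $e+\mathbb N^n$. By (3), we may take $h=\sum c_j\ge L_Q(u)-d-1$.

So there is a largest such integer $h(u)$, and
$$-d-1\le h(u)-L_Q(u)<0 .$$
The sets $hv_0+M_Q$ decrease as $h$ increases, so $u\in M_Q\smallsetminus M'_Q$ means $h(u)=0$. Also $h(u)-L_Q(u)$ is unchanged when an integer multiple of $v_0$ is added to $u$. Therefore
$$R_Q=\{h(u)-L_Q(u):u\in V_Q\cap\mathbb Z^n\}.$$
This proves the first assertion. It also shows that $R_Q$ and the group $L_Q(V_Q\cap\mathbb Z^n)$ have the same image in $\mathbb Q/\mathbb Z$.

This group can only grow when $Q$ is replaced by a facet containing it, and that facet is again admissible. For an admissible facet we have $V_Q=\mathbb R^n$. The group $L_Q(\mathbb Z^n)$ is cyclic and contains $L_Q(v_0)=1$, so it equals $\frac1{m_Q}\mathbb Z$. ∎

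**Remark.** The definition of $b_{\mathfrak a}$ presupposes that (1) has a nonzero solution, which is proved in [2]. Section 2 uses this only to know that $|s|$ takes finitely many values on the zero set of $I$. The rest of Section 2 identifies the set of these values with $\bigcup_Q R_Q$. Each $R_Q$ is bounded and has bounded denominators, so this set is finite. Thus the argument also reproves the existence of $b_{\mathfrak a}$ for monomial ideals.

### A description without faces

Suppose $\mathfrak a\ne(1)$, and let $\nu(u)=\max\{h:x^u\in\mathfrak a^h\}$ for $u\in\mathbb N^n$. The next statement is a variant of [3, §4], where the roots appear as constant terms of $\nu$ along suitable arithmetic progressions.

**Corollary 4.** *Let $Z\subseteq\mathbb C^{n+1}$ be the Zariski closure of the graph of $\nu$. Then $b_{\mathfrak a}(\lambda)=0$ if and only if $(-1,\dots,-1,\lambda)\in Z$.*

*Proof.* Let $O\subseteq\mathbb C^N$ be the set of optimal vectors. By Lemma 1 it suffices to show that $B(O)=Z$. By (2) with $F=\emptyset$, the graph of $\nu$ is $B(O\cap\mathbb N^N)$.

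The set $O$ is the common zero set of the polynomials $[z]_{w_-}$, as $w$ runs over the moves. Finitely many of them suffice to define it, and each is a product of linear polynomials. So $O$ and $B(O)$ are finite unions of affine subspaces. In particular $B(O)$ is closed, and $Z\subseteq B(O)$.

Conversely, take $z\in O$ and replace its coordinates outside $\mathbb N$ by arbitrary elements of $\mathbb N$. This only adds conditions for a move to be legal, so the new vector is still optimal. These new vectors are Zariski dense in an affine subspace through $z$. Hence $O\cap\mathbb N^N$ is Zariski dense in $O$, and $B(O)\subseteq Z$. ∎

For example, let $\mathfrak a=(x_1^2,x_2^3)$. Then $\nu(u)=\lfloor u_1/2\rfloor+\lfloor u_2/3\rfloor$, and $Z$ consists of the six planes
$$t=\frac{u_1-i}{2}+\frac{u_2-j}{3}\qquad(i=0,1;\ j=0,1,2).$$
Setting $u=(-1,-1)$ gives the known roots $-\frac56,-\frac76,-\frac43,-\frac32,-\frac53,-2$.

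## References

Numbered statements and sections of [1]–[4] refer to the arXiv versions.

1. N. Budur, M. Mustață and Morihiko Saito, *Combinatorial description of the roots of the Bernstein–Sato polynomials for monomial ideals*, Comm. Algebra 34 (2006). arXiv:math/0505473.
2. N. Budur, M. Mustață and Morihiko Saito, *Bernstein–Sato polynomials of arbitrary varieties*, Compositio Math. 142 (2006). arXiv:math/0408408.
3. N. Budur, M. Mustață and Morihiko Saito, *Roots of Bernstein–Sato polynomials for monomial ideals: a positive characteristic approach*, Math. Res. Lett. 13 (2006). arXiv:math/0505472.
4. Mutsumi Saito, *Isomorphism classes of A-hypergeometric systems*, Compositio Math. 128 (2001). arXiv:math/9912213.
5. Mutsumi Saito, B. Sturmfels and N. Takayama, *Hypergeometric polynomials and integer programming*, Compositio Math. 115 (1999), 185–204.
6. J.-C. Hsiao and L. F. Matusevich, *Bernstein–Sato polynomials on normal toric varieties*. arXiv:1608.03646.
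7. E. Quinlan-Gallego, *Bernstein–Sato roots for monomial ideals in positive characteristic*. arXiv:1907.11709.
8. J. Àlvarez Montaner, J. Jeffries and L. Núñez-Betancourt, *Bernstein–Sato polynomials in commutative algebra*. arXiv:2106.08830.
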